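\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\lk}{lk}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\title{Homotopy Types of Complexes of Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dochtermann and Singh asked which homotopy types arise as homomorphism complexes of digraphs into tournaments, and whether the neighborhood complex of a tournament can have torsion. We show that one tournament on 26 vertices already yields every finite homotopy type. We also show that the double suspension of any finite complex is, up to homotopy, the neighborhood complex of a tournament and the directed flag complex of a tournament. For directed flag complexes the number of suspensions is optimal. Such a complex is always a single suspension, but certain iterated Steenrod squares vanish on it, and this excludes suspensions of arbitrarily high connectivity.
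\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since Lov\'asz's work on Kneser graphs \cite{Lov}, it has been common to study a graph through the topology of a complex built from it. Directed versions of these complexes have appeared more recently, both in the analysis of neural networks \cite{Rei} and in the theory of digraph homomorphisms \cite{DS}. A first question about any such construction is which spaces it can produce. For unrestricted graphs the answer tends to be a universality theorem \cite{Cso,Doc}, proved by encoding a finely subdivided complex in a sparse graph.

This method is not available for \emph{tournaments}, where every two vertices are joined by exactly one arc. The underlying graph is complete, so all of the topology has to be carried by the directions of the arcs. In this paper we study how much topology they can carry.

\subsubsection*{Homomorphism and neighborhood complexes.}
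Dochtermann and Singh \cite{DS} study a complex $\Hom(G,T)$ whose vertices are the homomorphisms from a digraph $G$ to a digraph $T$, together with the neighborhood complex $N(T)$. They prove that $\Hom(G,T)$ is empty or contractible when $T$ is a transitive tournament. In \cite[\S7]{DS} they ask which homotopy types can be achieved with general tournaments, and they note that they know no tournament whose neighborhood complex has torsion in its homology.

\subsubsection*{Directed flag complexes.}
The directed flag complex $\Delta(T)$ of a tournament, also called its acyclic complex, consists of the transitive subtournaments. Burzio and Demaria \cite{BD} characterized the tournaments for which it is not simply connected, and Deniz \cite{Den} described its cell structure for an inductively defined family. The work closest to ours is that of Govc \cite{Gov}. He determined the homotopy types for large collections of small tournaments, found Moore spaces among them, and showed that arbitrarily large torsion occurs.

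\subsection{Our contributions}
The first result answers the question on homomorphism complexes in full, even with the target fixed.

\begin{theorem}\label{thm:hom}
There is a tournament $U$ on $26$ vertices such that every finite complex is homotopy equivalent to $\Hom(G,U)$ for some digraph $G$.
\end{theorem}

For $N(T)$ and $\Delta(T)$ there is no source digraph to vary. Nevertheless, both become universal after two suspensions. In particular, every finite abelian group is a homology group of the neighborhood complex of some tournament.

\begin{theorem}\label{thm:double}
For every finite complex $K$ there are tournaments $T$ and $T'$ with
\[N(T)\simeq \Sigma^2K\simeq \Delta(T').\]
\end{theorem}

Neither construction is universal without suspensions. The next two theorems hold with coefficients in any commutative ring.

\begin{theorem}\label{thm:single}
For every tournament $T$ there is a finite CW complex $Y$ such that
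\begin{enumerate}
\item $\Delta(T)\simeq\Sigma Y$, and
\item $x^{16k-3}=0$ for every $k\geq1$ and every $x\in H^k(Y)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:nbhd}
Let $T$ be a tournament with $\widetilde H^k(N(T))\neq0$ for some $k\geq0$. Then every product of $k+4$ cohomology classes of positive degree on $N(T)$ vanishes.
\end{theorem}

By Theorem \ref{thm:single}(1), all cup products of positive-degree classes on $\Delta(T)$ vanish. Part (2) concerns $Y$, but Steenrod squares make it visible on $\Delta(T)$. As we show in \S\ref{sec:ex}, this gives strict inclusions between classes of finite homotopy types:
\begin{equation}\label{eq:sandwich}
\{\text{double suspensions}\}\subsetneq\{\Delta(T): T\text{ a tournament}\}\subsetneq\{\text{suspensions}\}.
\end{equation}
Both remain strict for simply connected spaces, and the second remains strict under any connectivity assumption. We do not obtain an exact description of the middle class, nor of the class of the spaces $N(T)$; see \S\ref{sec:disc}.

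\subsection{Organization of the paper}
The topological tools are collected in \S\ref{sec:top}, and the three complexes are defined in \S\ref{sec:tour}. Theorems \ref{thm:hom} and \ref{thm:double} are proved in \S\ref{sec:real}, and Theorems \ref{thm:single} and \ref{thm:nbhd} in \S\ref{sec:obs}. Examples and consequences follow in \S\ref{sec:ex}.

\subsection{Notation}
Digraphs, posets and complexes are finite. Tournaments, and the complexes that we realize, are nonempty. We write $u\to v$ for an arc, and $X\to Z$ if $u\to v$ for all $u\in X$ and $v\in Z$. The sets of in-neighbors and out-neighbors of $v$ are $I(v)$ and $O(v)$, and we put $I[v]:=I(v)\cup\{v\}$ and $O[v]:=O(v)\cup\{v\}$. Suspension is denoted by $\Sigma$, and the mapping cone of $f$ by $C_f$. The quotient $X/\varnothing$ means $X$ with a disjoint base point.

\section{Background on Poset Topology}\label{sec:top}

We regard a poset as a space through its order complex, and we identify a regular cell complex with its poset of nonempty cells. Order-preserving maps $f,g$ with $f\leq g$ are homotopic \cite[\S10]{Bj}. Most of our homotopies will be written as chains of such inequalities.

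\begin{theorem}[Fiber theorem, {\cite{Qui,Bar}}]\label{thm:fiber}
Let $f:E\to P$ be order-preserving. If $f^{-1}(P_{\geq c})$ is contractible for all $c\in P$, then $f$ is a homotopy equivalence. If these fibers are $(k-1)$-connected, where $k\geq1$, then $f$ is a $k$-equivalence, and in particular $f^*$ is injective on $H^k$.
\end{theorem}

We will mostly apply it in the following form.

\begin{lemma}\label{lem:proj}
Let $E$ be a subposet of a product $P\times R$ such that $(c',\beta)\in E$ and $c\leq c'$ imply $(c,\beta)\in E$. Let $f:E\to P$ be the projection. Then
\[f^{-1}(P_{\geq c})\simeq E_c:=\{\beta:(c,\beta)\in E\}.\]
\end{lemma}
\begin{proof}
The map $(c',\beta)\mapsto(c,\beta)$ is a retraction onto $\{c\}\times E_c$, and it lies below the identity.
\end{proof}

\begin{theorem}[Nerve theorem, {\cite[Theorem 10.6]{Bj}}]\label{thm:nerve}
Let a simplicial complex $K$ be covered by subcomplexes. If all nonempty intersections are contractible, then $K$ is homotopy equivalent to the nerve. If every nonempty intersection of $t$ members is $(j-t+1)$-connected, then $K$ is $j$-connected if and only if the nerve is.
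\end{theorem}

Two further standard facts will be used.

\begin{remark}\label{rem:standard}
(a) If deleting a vertex $v$ from $K$ leaves a contractible complex, then collapsing that complex gives $K\simeq\Sigma\lk(v)$.

(b) If a space is the union of open sets $U_1,\dots,U_m$, and a cohomology class $x_i$ restricts to zero on $U_i$ for each $i$, then $x_1\cdots x_m=0$. This follows from the relative cup product \cite[\S3.2]{Hat}.
\end{remark}

\section{Background on Complexes of Tournaments}\label{sec:tour}

\begin{definition}[\cite{DS}]
A \emph{multihomomorphism} between digraphs $G$ and $T$ assigns a nonempty set $\alpha(u)\subseteq V(T)$ to each vertex $u$ of $G$, so that $\alpha(u)\to\alpha(v)$ whenever $u\to v$. Ordered by inclusion, the multihomomorphisms are the cells of the \emph{homomorphism complex} $\Hom(G,T)$. The \emph{neighborhood complex} $N(T)$ consists of the nonempty subsets of the sets $O(v)$, $v\in V(T)$.
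\end{definition}

\begin{definition}
A set of vertices of a tournament $T$ is \emph{transitive} if $\to$ orders it linearly. The nonempty transitive sets form the \emph{directed flag complex} $\Delta(T)$. For $X\subseteq V(T)$, the subcomplex induced on $X$ is denoted by $\Delta(X)$.
\end{definition}

\begin{remark}\label{rem:basic}
(a) The link of $v$ in $\Delta(T)$ consists of the nonempty sets $\sigma\cup\tau$, where $\sigma\subseteq I(v)$ and $\tau\subseteq O(v)$ are transitive and $\sigma\to\tau$. One of $\sigma,\tau$ may be empty.

(b) If $u\in X$, then $\Delta(X\cap I[u])$ and $\Delta(X\cap O[u])$ are cones with apex $u$. Thus every nonempty $X$ is the union of two sets with contractible complexes. We call two such sets \emph{halves} of $X$.
\end{remark}

\begin{example}\label{ex:c3}
For the cyclic triangle $C_3$, the complex $\Delta(C_3)$ is a circle and $N(C_3)$ consists of three points.
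\end{example}

The next lemma adapts to tournaments a nerve argument that is familiar for flag complexes; see \cite{Kah}, and \cite{Bar2} for a result of the same kind about general complexes.

\begin{lemma}\label{lem:conn}
Let $j\geq0$. If every set of at most $3j$ vertices of a tournament $S$ has a common in-neighbor, then $\Delta(S)$ is $j$-connected.
\end{lemma}
\begin{proof}
We use induction on $j$. The $1$-skeleton of $\Delta(S)$ is a nonempty complete graph, which settles $j=0$.

Let $j\geq1$. Every face has a last vertex, so the cones $\Delta(I[v])$ cover $\Delta(S)$. Since $j+2\leq3j$, any $j+2$ or fewer of them meet, so the nerve is $j$-connected.

Now let $2\leq t\leq j+1$ and $X:=I[v_1]\cap\dots\cap I[v_t]$. If $Z\subseteq X$ and $|Z|\leq3j-t$, then $Z\cup\{v_1,\dots,v_t\}$ has a common in-neighbor, and this vertex lies in $X$. As $3j-t\geq3(j-t+1)$, the induction hypothesis shows that $\Delta(X)$ is $(j-t+1)$-connected. Theorem \ref{thm:nerve} completes the proof.
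\end{proof}

\section{Realizing Homotopy Types}\label{sec:real}

\subsection{Homomorphism complexes}
We pass through solution spaces of Boolean formulas. Universality theorems for such spaces, and for more general constraint problems, were proved by Schnider and Weber \cite{SW} and by Meyer \cite{Mey}, in settings where auxiliary variables may be projected away. Here they cannot be, so every auxiliary variable has to contribute contractible fibers.

Let $\Phi$ be a conjunction of clauses. A face of the cube on its variables assigns a nonempty subset of $\{0,1\}$ to each variable. A face \emph{satisfies} a clause if some literal of the clause is constantly true on it. Let $\Sol(\Phi)$ be the poset of faces satisfying all clauses.

\begin{lemma}\label{lem:cnf}
For every simplicial complex $K$ there is a formula $\Phi$ with $\Sol(\Phi)\simeq K$, whose variables can be colored by $\{0,1,2\}$ so that the literals of each clause have distinct colors.
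\end{lemma}
\begin{proof}
Let $\Phi_0$ have the vertices of $K$ as variables. Its clauses are $\bigvee_v v$ and, for each minimal non-face $M$, the clause $\bigvee_{v\in M}\neg v$. Describe a face of the cube by a pair $(F,F')$, where $F$ is the set of variables that are constantly $1$, and $F'$ is the set of those that are not constantly $0$. Then $\Sol(\Phi_0)$ consists of the pairs with $\varnothing\neq F\subseteq F'\in K$. Under $(F,F')\mapsto F'$, the preimage of $K_{\geq\sigma}$ is contracted by
\[(F,F')\geq(F\cup\sigma,F')\leq(\sigma,F')\geq(\sigma,\sigma).\]
Hence $\Sol(\Phi_0)\simeq K$.

Suppose that a clause $C_1\vee C_2$ of a formula is replaced by $C_1\vee y$ and $\neg y\vee C_2$, where $y$ is a new variable. Forgetting $y$ is a projection of solution posets of the type in Lemma \ref{lem:proj}. Over a face $c$, the set assigned to $y$ may contain $0$ exactly when $c$ satisfies $C_1$, and it may contain $1$ exactly when $c$ satisfies $C_2$. The possible sets therefore have a largest element, and the homotopy type is unchanged.

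By repeating this step, replace each clause $\ell_1\vee\dots\vee\ell_m$ of $\Phi_0$ with $m\geq2$ by
\[(\ell_1\vee y_1),\quad(\neg y_1\vee\ell_2\vee y_2),\quad\dots,\quad(\neg y_{m-1}\vee\ell_m),\]
using new variables for each clause. Give the original variables color $0$, and color $y_1,y_2,\dots$ alternately by $1$ and $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
Let $W$ consist of twelve vertices $p_{i\varepsilon}$ and $q_{i\varepsilon}$, where $i\in\{0,1,2\}$ and $\varepsilon\in\{0,1\}$. The tournament $U$ has vertex set $W\cup\{g_w:w\in W\}\cup\{h,z\}$, with the following arcs.
\begin{itemize}
\item We put $q_{i\varepsilon}\to p_{i,1-\varepsilon}$. Every other arc between a $p$ and a $q$ points to the $q$.
\item The $p$'s, the $q$'s and the $g$'s each form a transitive set.
\item We put $w\to g_w$, and $g_w\to w'$ for $w'\in W\setminus\{w\}$.
\item We put $O(h)=W$ and $O(z)=\{h\}$.
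\end{itemize}

\begin{claim}\label{cl:rigid}
The identity is the only multihomomorphism from $U$ to $U$.
\end{claim}
\begin{proof}
An endomorphism of a tournament is injective, so it is an automorphism. The vertex $z$ is the only one of out-degree $1$. Hence an automorphism of $U$ fixes $z$ and $h$, and it preserves $W=O(h)$. It then preserves the transitive set of the $g_w$, so it fixes each $g_w$. Finally it fixes $w$, the only in-neighbor of $g_w$ in $W$. Any choice of one element from each set of a multihomomorphism is a homomorphism, and the claim follows.
\end{proof}

Let $\Phi$ be given by Lemma \ref{lem:cnf}. We attach a list to each variable and each clause. A variable of color $i$ has the list $\{p_{i0},p_{i1}\}$. The list of a clause contains $q_{i\varepsilon}$ exactly when one of its literals asserts that a variable of color $i$ equals $\varepsilon$.

The digraph $G$ consists of a copy of $U$ and one new vertex for each variable and each clause. There is an arc from each variable to each clause in which it occurs. Each new vertex also receives an arc from $h$, and an arc from $g_w$ for every $w\in W$ outside its list.

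By Claim \ref{cl:rigid}, a cell $\alpha$ of $\Hom(G,U)$ is the identity on the copy of $U$. The arcs from $h$ and the $g_w$ then say exactly that each new vertex is sent to a subset of its list. So the values of $\alpha$ on the variables form a face $c$ of the cube.

Consider $q_{i\varepsilon}$ in the list of a clause $C$. The only vertex $p$ without an arc to $q_{i\varepsilon}$ is $p_{i,1-\varepsilon}$, and $C$ has just one variable of color $i$. Thus $\alpha(C)$ may contain $q_{i\varepsilon}$ exactly when the corresponding literal is constantly true on $c$.

It follows that $\alpha\mapsto c$ maps $\Hom(G,U)$ onto $\Sol(\Phi)$. This projection is of the type in Lemma \ref{lem:proj}, and each $E_c$ has a largest element. By Theorem \ref{thm:fiber}, $\Hom(G,U)\simeq\Sol(\Phi)\simeq K$.
\end{proof}

\subsection{Neighborhood and directed flag complexes}
Both parts of Theorem \ref{thm:double} come from one construction. As in Dowker's theorem \cite{Dow}, it records a complex by the incidences between its vertices and its facets.

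\begin{definition}\label{def:T}
Let $S$ be a tournament, and let $Q$ be a nonempty simplicial complex with vertices in $V(S)$. Let $R$ contain a new vertex $r_F$ for each facet $F$ of $Q$. The tournament $T(S,Q)$ extends $S$ to $V(S)\cup R\cup\{u,y\}$ as follows:
\begin{itemize}
\item $R$ is transitive;
\item for $s\in V(S)$, we put $s\to r_F$ if $s\in F$, and $r_F\to s$ otherwise;
\item $O(y)=V(S)\cup R$ and $O(u)=R\cup\{y\}$.
\end{itemize}
\end{definition}

For directed flag complexes we prove a closure property that gives more than double suspensions.

\begin{proposition}\label{prop:cone}
Let $S$ be a tournament, $K$ a finite complex, and $f:K\to\Delta(S)$ a continuous map. Then $\Sigma C_f\simeq\Delta(T)$ for some tournament $T$.
\end{proposition}
\begin{proof}
After subdividing $K$, we may assume that $f$ is simplicial. Form a tournament $S'$ by replacing each vertex $s$ of $S$ by a transitive set, consisting of $s$ and the vertices of $K$ that map to $s$. Arcs between different such sets are inherited from $S$. A subset of $S'$ is transitive exactly when its image in $S$ is. Hence the preimage of each simplex under $\Delta(S')\to\Delta(S)$ is a simplex, and this projection is a homotopy equivalence. Moreover, $K$ is a subcomplex of $\Delta(S')$ on which the projection equals $f$. So we may assume that $f$ is the inclusion of a subcomplex.

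Let $T:=T(S,K)$. Deleting $u$ from $\Delta(T)$ leaves a cone with apex $y$, so $\Delta(T)\simeq\Sigma\lk(u)$. For $\sigma\in K$, put $R_\sigma:=\{r_F:F\supseteq\sigma\}$, which is nonempty. By Remark \ref{rem:basic}(a),
\[\lk(u)=\Delta(S)\cup L,\qquad \Delta(S)\cap L=K,\]
where $L$ is the union of the simplex on $R\cup\{y\}$ and the simplices on $\sigma\cup R_\sigma$, $\sigma\in K$.

Go through the faces $\sigma$ of $K$ in order of decreasing dimension, each time removing from $L$ all faces that contain $\sigma$. When $\sigma$ is reached, it is a proper face of $\sigma\cup R_\sigma$ and lies in no other maximal face. Each removal is therefore a collapse, and only the simplex on $R\cup\{y\}$ remains at the end. Thus $L$ is contractible, and $\lk(u)\simeq\Delta(S)/K\simeq C_f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:double}]
If $S$ has one vertex, then $C_f=\Sigma K$, so Proposition \ref{prop:cone} provides $T'$.

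For the neighborhood complex, let $S$ be a transitive tournament on $V(K)\cup\{\infty\}$ with last vertex $\infty$. Let $Q$ be the cone over $K$ with apex $\infty$, and let $T:=T(S,Q)$. Deleting $u$ from $N(T)$ leaves the two simplices on $V(S)\cup R$ and $R\cup\{y\}$. They meet in the nonempty simplex on $R$, so their union is contractible. Hence $N(T)\simeq\Sigma\lk(u)$.

Since $I(u)=V(S)$, the link of $u$ is covered by the simplices on $O(s)\setminus\{u\}$, $s\in V(S)$. The simplices indexed by $\sigma\subseteq V(S)$ share a vertex of $S$ exactly when $\infty\notin\sigma$. They share a vertex of $R$ exactly when $\sigma\in Q$. The nerve is therefore the union of the full simplex on $V(K)$ with $Q$. These two contractible complexes meet in $K$, so $\lk(u)\simeq\Sigma K$.
\end{proof}

\section{Obstructions}\label{sec:obs}

Both obstructions rest on the same alternative. If every small set of vertices has a common in-neighbor, then the relevant complexes are highly connected. If some small set has none, then its closed out-neighborhoods cover the vertices. This gives a cover by few sets on which cohomology classes vanish. The argument is simplest for neighborhood complexes.

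\subsection{Neighborhood complexes}
\begin{proof}[Proof of Theorem \ref{thm:nbhd}]
Since $N(T)$ is not $k$-connected, its vertex set contains a minimal non-face $W$ with $2\leq|W|\leq k+2$. The set $W$ has no common in-neighbor, so every vertex outside $W$ lies in $O(w)$ for some $w\in W$. Also $W$ is the union of two faces. Hence the vertices of $N(T)$ are covered by at most $k+4$ faces.

For a face $F$, the points of $N(T)$ with positive barycentric weight on $F$ form an open set that deformation retracts to $F$. We obtain a cover by at most $k+4$ contractible open sets, and Remark \ref{rem:standard}(b) applies.
\end{proof}

\subsection{Directed flag complexes}
\begin{proof}[Proof of Theorem \ref{thm:single}]
Fix a vertex $v$, and put $A:=I(v)$ and $B:=O(v)$. If one of these sets is empty, then $\Delta(T)$ is a cone and we take $Y$ to be a point. Assume that both are nonempty.

Let $P$ be the subcomplex of $\Delta(A)\times\Delta(B)$ formed by the cells $(\sigma,\tau)$ for which $\sigma\cup\tau$ is transitive. It has two disjoint subcomplexes, consisting of the forward and the backward cells:
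\[P':=\{(\sigma,\tau):\sigma\to\tau\},\qquad D:=\{(\sigma,\tau):\tau\to\sigma\}.\]
We define $Y:=P/P'$, with base point $*$, and we regard $D$ as a subspace of $Y$.

\begin{claim}
$\Delta(T)\simeq\Sigma Y$.
\end{claim}
\begin{proof}
Collapsing the closed star of $v$ gives $\Delta(T)\simeq\Delta(A\cup B)/\lk(v)$. By Remark \ref{rem:basic}(a), the link contains $\Delta(A)$ and $\Delta(B)$. Every other point of $\Delta(A\cup B)$ has a unique expression $(1-t)\lambda+t\mu$ with $(\lambda,\mu)\in P$ and $0<t<1$. It lies in the link exactly when $(\lambda,\mu)\in P'$. The quotient is thus
\[\bigl(P\times[0,1]\bigr)\big/\bigl(P\times\{0,1\}\cup P'\times[0,1]\bigr),\]
which is the reduced suspension of $Y$.
\end{proof}

This proves part (1). For part (2), fix $k\geq1$ and $x\in H^k(Y)$. We first reduce the problem to $D$.

\begin{claim}\label{cl:reduce}
If $x^m$ restricts to zero on $D$, then $x^{m+1}=0$.
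\end{claim}
\begin{proof}
In the barycentric subdivision of $P$, the subcomplex $P'$ is full. So $Y\setminus\{*\}=P\setminus P'$ deformation retracts to the order complex of the poset $M$ of cells outside $P'$. We show that the inclusion $D\to M$ is a homotopy equivalence.

Let $(\sigma,\tau)\in M$. Let $a$ be the last vertex of $\sigma$, and let $\tau_0:=\tau\cap I(a)$. Since $\sigma\cup\tau$ is transitive, every vertex of $\tau$ with an arc into $\sigma$ lies in $\tau_0$. In particular, $\tau_0$ is nonempty. The poset of cells $(\sigma',\tau')\in D$ below $(\sigma,\tau)$ is then contracted by
\[(\sigma',\tau')\leq(\sigma'\cup\{a\},\tau')\geq(\{a\},\tau')\leq(\{a\},\tau_0).\]
Theorem \ref{thm:fiber}, applied to the opposite posets, gives the equivalence.

Consequently $x^m$ vanishes on $Y\setminus\{*\}$. The class $x$ vanishes on a contractible open neighborhood of $*$, so $x^{m+1}=0$ by Remark \ref{rem:standard}(b).
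\end{proof}

The next two claims treat the two sides of the alternative.

\begin{claim}\label{cl:generic}
If every set of at most $4k-1$ vertices of $A\cup B$ has a common in-neighbor in $A$, then $x$ restricts to zero on $D$.
\end{claim}
\begin{proof}
A cell $c=(\sigma,\tau)$ of the $k$-skeleton $D^{(k)}$ has $|\sigma\cup\tau|\leq k+2$. Let $A_c$ be the set of common in-neighbors of $\sigma\cup\tau$ in $A$. Since $(k+2)+3(k-1)=4k-1$, the set $A_c$ is nonempty, and any $3(k-1)$ or fewer of its vertices have a common in-neighbor in $A_c$. By Lemma \ref{lem:conn}, $\Delta(A_c)$ is $(k-1)$-connected.

Consider the poset
\[E:=\{(c,\rho):c\in D^{(k)},\ \rho\in\Delta(A_c)\}\subseteq D^{(k)}\times\Delta(A).\]
The set $A_c$ grows as $c$ decreases. By Lemma \ref{lem:proj} and Theorem \ref{thm:fiber}, the projection $f:E\to D^{(k)}$ induces an injection on $H^k$.

For $((\sigma,\tau),\rho)\in E$, the set $\rho\cup\tau\cup\sigma$ is transitive, with its three parts in this order. So in $P$ we have
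\[(\sigma,\tau)\leq(\rho\cup\sigma,\tau)\geq(\rho,\tau),\]
and the last cell lies in $P'$. Thus $E\to D^{(k)}\to Y$ is null-homotopic, and $x$ vanishes on $D^{(k)}$. The restriction $H^k(D)\to H^k(D^{(k)})$ is injective, so $x$ vanishes on $D$.
\end{proof}

\begin{claim}\label{cl:dominated}
If a set $W\subseteq A\cup B$ has no common in-neighbor in $A$, then $x^{4|W|}$ restricts to zero on $D$.
\end{claim}
\begin{proof}
For $A'\subseteq A$ and $B'\subseteq B$, let $D(A',B')$ consist of the cells of $D$ with $\sigma\subseteq A'$ and $\tau\subseteq B'$. Call the rectangle $A'\times B'$ \emph{null} if $x$ vanishes on $D(A',B')$. The points $(\lambda,\mu)\in D$ with positive weight on both $A'$ and $B'$ form an open set. Scaling the remaining weights to zero deformation retracts this set to $D(A',B')$. If some rectangles cover $A\times B$, then the corresponding open sets cover $D$. By Remark \ref{rem:standard}(b), it suffices to cover $A\times B$ by at most $4|W|$ null rectangles.

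By hypothesis, the sets $A_w:=A\cap O[w]$, $w\in W$, cover $A$. We cover each nonempty $A_w\times B$ by at most four null rectangles.

Suppose first that $w\in B$. Let $A'$ be one of two halves of $A_w$, and let $B'$ be $B\cap I[w]$ or $B\cap O[w]$. For $(\sigma,\tau)\in D(A',B')$, the set $\tau\cup\{w\}$ is transitive and $w\to\sigma$. The inequalities
\[(\sigma,\tau)\leq(\sigma,\tau\cup\{w\})\geq(\sigma,\{w\})\]
therefore deform $D(A',B')$ to the contractible complex $\Delta(A')\times\{w\}$. This gives four null rectangles.

Suppose next that $w\in A$. Then $\sigma\cup\{w\}$ is transitive for each transitive $\sigma\subseteq A_w$, and we use the inequalities
\[(\sigma,\tau)\leq(\sigma\cup\{w\},\tau)\geq(\{w\},\tau).\]
If $B'=B\cap O(w)$, then for $(\sigma,\tau)\in D(A_w,B')$ we have $w\to\tau\cup\sigma$. The inequalities hold in $P$ and move $D(A_w,B')$ into $P'$, so the rectangle is null. If $B\cap I(w)$ is nonempty and $B'$ is one of its halves, then $\tau\to\sigma\cup\{w\}$. The inequalities now deform $D(A_w,B')$ to the contractible complex $\{w\}\times\Delta(B')$. This gives at most three null rectangles.
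\end{proof}

By Claims \ref{cl:generic} and \ref{cl:dominated}, the class $x^{4(4k-1)}$ vanishes on $D$ in either case. Claim \ref{cl:reduce} now gives $x^{16k-3}=0$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Torsion in neighborhood complexes}
Let $K$ be the triangulation of $\RP^2$ with six vertices and ten facets. The proof of Theorem \ref{thm:double} produces a tournament on $7+10+2=19$ vertices with $H_3(N(T);\Z)\cong\Z/2$. Taking $K$ to be a wedge of Moore spaces, we can prescribe any finite sequence of finitely generated abelian groups as $H_3,H_4,\dots$ of $N(T)$, and likewise of $\Delta(T)$.

On the other hand, Theorem \ref{thm:nbhd} with $k=1$ shows that for $n\geq5$ neither $\RP^n$ nor the $n$-torus is homotopy equivalent to the neighborhood complex of a tournament.

\subsection{Rational homotopy types}
A simply connected suspension is rationally a wedge of spheres \cite[\S24]{FHT}, and every finite wedge of spheres of dimension at least two is a double suspension. By Theorems \ref{thm:double} and \ref{thm:single}, these wedges (including the point) are exactly the rational homotopy types of the simply connected complexes $\Delta(T)$.

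\subsection{Single suspensions that occur}
Every sphere $S^k$ with $k\geq1$ is homotopy equivalent to some $\Delta(S)$, by Example \ref{ex:c3} and Theorem \ref{thm:double}. Proposition \ref{prop:cone} then realizes the suspension of any complex $S^k\cup e^m$, for instance $\Sigma\RP^2$ and $\Sigma\CP^2$. The first of these is simply connected and has $H_2\cong\Z/2$. It is not a double suspension, because $H_2(\Sigma^2K;\Z)\cong\widetilde H_0(K;\Z)$ is free. So the first inclusion in \eqref{eq:sandwich} is strict.

\subsection{Single suspensions that do not occur}
For $x\in H^k(Y;\F_2)$ we have $x^{2^j}=\Sq^{2^{j-1}k}\cdots\Sq^{2k}\Sq^kx$, and Steenrod squares commute with suspension \cite[\S4.L]{Hat}. Hence Theorem \ref{thm:single} implies that, for every tournament $T$ and every $k\geq1$,
\[\Sq^{2^{j-1}k}\cdots\Sq^{2k}\Sq^k=0\quad\text{on }H^{k+1}(\Delta(T);\F_2)\qquad\text{whenever }2^j\geq16k-3.\]
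For example, $\Sq^8\Sq^4\Sq^2\Sq^1$ vanishes on $H^2$. The cases $k=1$ and $k=2$ exclude $\Sigma\RP^n$ for $n\geq16$ and $\Sigma\CP^n$ for $n\geq32$.

For general $k$, choose $j$ as above, and let $Z$ be the $2^jk$-skeleton of a model of $K(\Z/2,k)$ of finite type. All powers of the fundamental class are nonzero, as one sees by pulling back to $\RP^\infty$. Its $2^j$-th power remains nonzero on $Z$. Thus $\Sigma Z$ is a $k$-connected finite suspension that is not homotopy equivalent to any $\Delta(T)$. So the second inclusion in \eqref{eq:sandwich} is strict at every connectivity.

\section{Discussion}\label{sec:disc}

Homomorphism complexes into tournaments are subject to no homotopical restriction. Neighborhood complexes and directed flag complexes are restricted, but not after two suspensions, and for directed flag complexes one suspension is not enough.

The exact unstable classification of these two families is not settled here. In particular, we do not know whether $H_2(\Delta(T);\Z)$ can be an arbitrary finite abelian group, or whether $N(T)$ can have a nonzero cup product of positive-degree classes. We have not tried to optimize the exponent in Theorem \ref{thm:single}. The smallest $n$ for which $\Sigma\RP^n$ fails to be the directed flag complex of a tournament, up to homotopy, lies between $3$ and $16$.

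\end{document}
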